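\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\bulletline}{\begin{center}$\bullet\bullet\bullet$\end{center}}

\begin{document}

\title{A Short Proof of the Pairing Theorem\\ for $E_0$--Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
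\noindent
We give short proofs of two theorems of Skeide about a von Neumann algebra
$\cB\subset\sB(G)$:

1) Strongly continuous $E_0$--semigroups on $\cB$ and on $\cB'$ are the
backward and forward restrictions of one strongly continuous automorphism
group of $\sB(G)$ exactly when their product systems are strongly continuous
commutants of each other.

2) Every intertwiner of a strongly continuous $E_0$--semigroup lies on a
strongly continuous section of intertwiners. Here we also remove the
hypothesis that the semigroup is faithful.

The first follows by evaluating representations and isomorphisms of the
product systems at the identity operator, the second by compressing the shift
on $L^2(\R_+,G)$. The proofs are independent of each other, and neither uses
any theorem about product systems.
\end{abstract}

\tableofcontents

\section{Introduction}

We fix a Hilbert space $G\ne\{0\}$ of arbitrary dimension and a von Neumann
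algebra $\cB\subset\sB(G)$ containing the identity $\U$, with commutant
$\cB'$. By an \hl{$E_0$--semigroup} on $\cB$ we mean normal unital
$*$--endomorphisms $\vt_t$ $(t\ge0)$ with $\vt_0=\id$ and
$\vt_s\circ\vt_t=\vt_{s+t}$. A semigroup or group of endomorphisms is
\hl{strongly continuous} if the orbit of each operator is continuous in the
strong operator topology.

Powers and Robinson \cite{PR89} studied pairs of $E_0$--semigroups that are
the past and the future of one reversible evolution. For type I factors,
Arveson \cite[Theorem 3.5.5]{Arv03} characterized these pairs by the
anti-isomorphism of their product systems; see also \cite{Arv02}. Skeide
\cite{Ske23} found the following extension to all von Neumann algebras.

\begin{defi}[\cite{Ske23}]\label{pairdefi}
$E_0$--semigroups $\vt$ on $\cB$ and $\vt'$ on $\cB'$ are \hl{paired} via an
automorphism group $(\alpha_t)_{t\in\R}$ of $\sB(G)$ if, for each $t\ge0$,
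the map $\alpha_{-t}$ extends $\vt_t$ and the map $\alpha_t$ extends $\vt'_t$.
\end{defi}

\begin{thm}[{\cite[Theorem 1.2]{Ske23}}]\label{pairthm}
For strongly continuous $E_0$--semigroups $\vt$ on $\cB$ and $\vt'$ on $\cB'$,
with product systems $E^\odot(\vt)$ and $E^\odot(\vt')$, the following are
equivalent:
\begin{enumerate}
\item[\normalfont(1)]
$\vt$ and $\vt'$ are paired via a strongly continuous automorphism group.
\item[\normalfont(2)]
There is a strongly continuous isomorphism from $E^\odot(\vt')$ onto some
strongly continuous commutant of $E^\odot(\vt)$.
\item[\normalfont(3)]
Both product systems have strongly continuous commutants, and each is
bicontinuously isomorphic to every strongly continuous commutant of the other.
\end{enumerate}
\end{thm}

The construction of a strongly continuous commutant involves choices.
Conditions (2) and (3) are the weak and the strong reading of Skeide's phrase
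``strongly continuous commutants of each other''. By treating both, we avoid
quoting that the choices do not matter.

The other main result of \cite{Ske23}, Theorem 1.3 there, says that the
intertwiner system of a \emph{faithful} strongly continuous $E_0$--semigroup
has enough strongly continuous sections. The non-faithful case is left open in
\cite[Remark 1.5]{Ske23}. Our argument covers it, too.

\begin{thm}\label{secthm}
Let $\vt$ be a strongly continuous $E_0$--semigroup on $\cB$. For every
$s\ge0$ and every intertwiner $y\in I_s(\vt)$ there are $y_t\in I_t(\vt)$
$(t\ge0)$ with $y_s=y$ and $\|y_t\|\le\|y\|$, such that $t\mapsto y_t$ and
$t\mapsto y_t^*$ are strongly continuous on $\R_+=[0,\infty)$.
\end{thm}

The terminology is that of \cite{Ske16,Ske23}. Strongly continuous commutants
are defined in Section \ref{commSEC}. The rest is as follows.

\begin{itemize}
\item
The \hl{product system} $E^\odot(\vt)$ has the fibres $E_t(\vt):=\cB$. The
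inner product of $x,y\in E_t(\vt)$ is $x^*y$. An element $b\in\cB$ acts from
the right by $x\mapsto xb$ and from the left by $x\mapsto\vt_t(b)x$. The
product of $x\in E_s(\vt)$ and $y\in E_t(\vt)$ is
$\vt_t(x)y\in E_{s+t}(\vt)$.

\item
The \hl{intertwiner system} $I^\odot(\vt)$ has the fibres
\[
I_t(\vt):=\{y\in\sB(G)\colon\vt_t(b)y=yb\text{ for all }b\in\cB\}.
\]
It is a product system over $\cB'$. The inner product is $y^*z$. Both actions
of $\cB'$ and the product $I_s(\vt)\times I_t(\vt)\to I_{s+t}(\vt)$ are
composition of operators.

\item
An \hl{isomorphism} of product systems is a family of bijective bimodule maps
between corresponding fibres that preserves inner products and products.

\item
All our fibres consist of operators, and a section is \hl{strongly continuous}
if it is so as an operator valued function on $\R_+$. An isomorphism is
\hl{strongly continuous} if it preserves this property of sections. We call it
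\hl{bicontinuous} if its inverse does as well.
\end{itemize}

\bulletline

\begin{rem}
The only earlier proof of Theorem \ref{pairthm} that we know is the one in
\cite{Ske23}. It first establishes a version modulo multipliers, by means of
left and right dilations. It then uses the commutant functor for von Neumann
correspondences, the existence of strongly continuous right dilations, and the
independence of the commutant from the chosen dilation
\cite[Theorems B.31 and B.34]{Ske16}. Theorem \ref{secthm}, for faithful
$\vt$, is obtained along the way.

We replace all this by one observation: the constant section $\U$ of
$E^\odot(\vt)$ is strongly continuous, is multiplicative, and generates each
fibre as a right module. So a right dilation of $E^\odot(\vt)$ amounts to a
covariant unitary semigroup, and so does an isomorphism onto an intertwiner
system. In these terms the semigroup law and the continuity statements can be
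read off directly.
\end{rem}

\begin{rem}
Several formulas below are Skeide's. The isomorphism given by multiplication
with the implementing unitaries, and the use of these unitaries as a right
dilation, come from \cite[Sections 3 and 5]{Ske23}. The isometries $j_t$ of our
Section \ref{commSEC} agree with his maps $\Upsilon_t$; the formula we take as
their definition occurs inside the proof of \cite[Lemma 4.11]{Ske23}. The
shift in Section \ref{shiftSEC} is the analogue for $E^\odot(\vt)$ of Arveson's
regular representation of a product system \cite{Arv03}, and
\cite[Remark 1.5]{Ske23} suggests direct integrals as the basis for a future
theory without faithfulness. We show that a compression of this shift already
proves Theorem \ref{secthm}.
\end{rem}

\noindent\textbf{Conventions and classical facts.}
A strongly continuous operator function on $\R_+$ is locally bounded. Hence
products of such functions, and their images under normal representations, are
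strongly continuous. For unitary valued functions the same holds for adjoints.
We use two classical theorems.

\begin{itemize}
\item[(A)]
\emph{Let $\pi$ and $\sigma$ be normal unital representations of $\cB$ on $K$
and $L$, with $\pi$ faithful. Then there are a set $J$ and an isometry
$V\colon L\to K\otimes\ell^2(J)$ such that $(\pi(b)\otimes\U)V=V\sigma(b)$ for
all $b\in\cB$.} See \cite[Theorem IV.5.5]{Tak79}.

\item[(W)]
\emph{Every strongly continuous automorphism group of $\sB(G)$ has the form
$\alpha_t(c)=V_tcV_t^*$ for a strongly continuous unitary group
$(V_t)_{t\in\R}$.} This is Wigner's theorem \cite{Wig39,Bar54}, which
\cite{Ske23} also uses. Since it is often stated for separable $G$ only, we
include a proof in Section \ref{miscSEC}.
\end{itemize}

\section{The shift: Proof of Theorem \ref{secthm}}\label{shiftSEC}

\begin{proof}[Proof of Theorem \ref{secthm}]
Let $K:=L^2(\R_+,G)$, the completion of $C_c(\R_+,G)$, and define a unital
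representation of $\cB$ on $K$ by
\[
(\pi(b)f)(r):=\vt_r(b)f(r).
\]
It leaves $C_c(\R_+,G)$ invariant, and evaluation at $r=0$ shows that it is
faithful. It is also normal. Indeed, if $b_\lambda\downarrow0$ and
$f\in C_c(\R_+,G)$, then the functions
$r\mapsto\langle f(r),\vt_r(b_\lambda)f(r)\rangle$ decrease to $0$, uniformly by
Dini's theorem. So $\langle f,\pi(b_\lambda)f\rangle\to0$.

Let $S_t$ be the right shift on $K$. It is an isometry, and both $S_t$ and
$S_t^*$ are strongly continuous in $t$. Since $\vt_r=\vt_{r-t}\circ\vt_t$ for
$r\ge t$, we have $\pi(b)S_t=S_t\pi(\vt_t(b))$.

By (A) there are a multiple $\rho=\pi\otimes\U$ of $\pi$ and an isometry $\xi$
from $G$ into its space with $\rho(b)\xi=\xi b$. The isometries
$j_t:=(S_t\otimes\U)\xi$ satisfy $\rho(b)j_t=j_t\vt_t(b)$ and, taking adjoints,
$j_t^*\rho(b)=\vt_t(b)j_t^*$. Given $y\in I_s(\vt)$, put
\[
y_t:=j_t^*j_sy.
\]
Then
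\[
\vt_t(b)y_t=j_t^*\rho(b)j_sy=j_t^*j_s\vt_s(b)y=y_tb,
\]
so $y_t\in I_t(\vt)$. As the $j_t$ are isometries, $y_s=y$ and
$\|y_t\|\le\|y\|$. The continuity of $y_t$ and $y_t^*$ follows from that of
$S_t^*$ and $S_t$.
\end{proof}

\begin{rem}
Unitality of the $\vt_t$ for $t>0$ is not needed, either. Without it, apply (A)
to the restriction of $\pi$ to $\pi(\U)K$ and leave the rest unchanged.
\end{rem}

\section{Strongly continuous commutants}\label{commSEC}

In this section $\vt$ is a strongly continuous $E_0$--semigroup on $\cB$. We
recall the construction of the commutant from \cite[Appendix B]{Ske16}, in the
form in which \cite[Section 4]{Ske23} writes it out for $E^\odot(\vt)$.

\begin{defi}\label{commdefi}
A \hl{strongly continuous right dilation} of $E^\odot(\vt)$ on a Hilbert space
$H$ is a family of maps $\eta_t\colon E_t(\vt)\to\sB(H)$ with these properties:
\begin{itemize}
\item
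$\rho:=\eta_0$ is a faithful normal unital representation of $\cB$.
\item
$\eta_s(x)\eta_t(y)=\eta_{s+t}(\vt_t(x)y)$ and
$\eta_t(x)^*\eta_t(y)=\rho(x^*y)$.
\item
$\eta_t(E_t(\vt))H$ is total in $H$ for each $t$.
\item
$t\mapsto\eta_t(x_t)$ is strongly continuous whenever the section $(x_t)$ is.
\end{itemize}
It induces the $E_0$--semigroup $\theta$ on $\rho(\cB)'$ determined by
$\theta_t(a)\eta_t(x)=\eta_t(x)a$.\footnote{In the tensor notation of
\cite{Ske23}, $\eta_t(x)h=w_t(x\odot h)$ and
$\theta_t(a)=\vt^w_t(a)=w_t(\id_t\odot a)w_t^*$.}

Suppose we are given such a dilation and an isometry $\xi$ in the
$\cB'$--module
\[
X:=\{x\in\sB(G,H)\colon\rho(b)x=xb\text{ for all }b\in\cB\}.
\]
The \hl{strongly continuous commutant} $C^\odot$ of $E^\odot(\vt)$ obtained
from $(\eta,\xi)$ has the fibres
\[
C_t:=\theta_t(\xi\xi^*)X\subset\sB(G,H).
\]
The inner product is $x^*y$. An element $b'\in\cB'$ acts on $C_t$ from the right
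by $x\mapsto xb'$ and from the left by $x\mapsto\theta_t(\xi b'\xi^*)x$. The
product of $x\in C_s$ and $y\in C_t$ is $\theta_t(x\xi^*)y$. The fibre
$C_0=\xi\cB'$ is identified with $\cB'$.
\end{defi}

\begin{lem}\label{dillem}
The strongly continuous right dilations of $E^\odot(\vt)$ are exactly the
families $\eta_t(x)=W_t\rho(x)$, where $\rho$ is a faithful normal unital
representation and $W$ is a strongly continuous unitary semigroup with
\begin{equation}\label{cov}
\rho(b)W_t=W_t\rho(\vt_t(b))\qquad(b\in\cB,\ t\ge0).
\end{equation}
The induced semigroup is $\theta_t(a)=W_taW_t^*$.
\end{lem}

\begin{proof}
Given $\eta$, put $W_t:=\eta_t(\U)$. By the axioms, this is a strongly
continuous semigroup of isometries, and
\[
W_t\rho(x)=\eta_t(\U)\eta_0(x)=\eta_t(x),
\qquad
\rho(b)W_t=\eta_0(b)\eta_t(\U)=\eta_t(\vt_t(b)).
\]
This gives \eqref{cov}. It also shows that the range of $W_t$ is total, so $W_t$
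is unitary. Conversely, \eqref{cov} gives
$W_s\rho(x)W_t\rho(y)=W_{s+t}\rho(\vt_t(x)y)$, and the other axioms are
immediate. Finally, for $a\in\rho(\cB)'$ the operator $W_taW_t^*$ lies in
$\rho(\cB)'$ by \eqref{cov}, and it satisfies the relation that determines
$\theta_t(a)$.
\end{proof}

\begin{prop}\label{commprop}
Every strongly continuous commutant $C^\odot$ of $E^\odot(\vt)$ is
bicontinuously isomorphic to $I^\odot(\vt)$.
\end{prop}

\begin{proof}
Put $j_t:=W_t\xi$. These are isometries, and $j_t$ and $j_t^*=\xi^*W_t^*$ are
strongly continuous in $t$. By \eqref{cov} we have $\rho(b)j_t=j_t\vt_t(b)$, so
$j_tI_t(\vt)\subset X$ and $j_t^*X\subset I_t(\vt)$. Since $j_t^*j_t=\U$, it
follows that $j_t^*X=I_t(\vt)$ and
\[
C_t=j_tj_t^*X=j_tI_t(\vt).
\]
Thus $y\mapsto j_ty$ is a bijection $I_t(\vt)\to C_t$ with inverse
$x\mapsto j_t^*x$. Both maps preserve inner products, right actions, and strong
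continuity of sections. Left actions and products are preserved because
\begin{align*}
\theta_t(\xi b'\xi^*)\,j_tz&=W_t\xi b'\xi^*\xi z=j_tb'z,\\
\theta_t(j_sy\xi^*)\,j_tz&=W_tW_s\xi y\xi^*\xi z=j_{s+t}yz
\end{align*}
for $b'\in\cB'$, $y\in I_s(\vt)$, and $z\in I_t(\vt)$.
\end{proof}

\section{Proof of Theorem \ref{pairthm}}\label{pairSEC}

A strongly continuous unitary semigroup extends to a strongly continuous group
by $U_{-t}:=U_t^*$. So, by (W), condition (1) holds if and only if there is a
strongly continuous unitary semigroup $U$ on $G$ such that
\begin{equation}\label{pair}
\vt_t(b)U_t=U_tb,
\qquad
b'U_t=U_t\vt'_t(b')
\qquad(b\in\cB,\ b'\in\cB',\ t\ge0).
\end{equation}
The pairing is $\alpha_t(c)=U_t^*cU_t$. As (3) trivially implies (2), two
implications remain.

\begin{proof}[Proof of {\normalfont(1)$\,\Rightarrow\,$(3)}]
Take $U$ as in \eqref{pair}. By Lemma \ref{dillem}, the choice $H=G$,
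$\rho=\id$, $W_t=U_t^*$, $\xi=\U$ yields a strongly continuous commutant of
$E^\odot(\vt)$.

By the first relation in \eqref{pair}, an operator $y$ lies in $I_t(\vt)$
exactly when $U_t^*y\in\cB'$. So $u_t(x):=U_tx$ defines a bijection
$E_t(\vt')\to I_t(\vt)$. It preserves inner products and right actions. By the
second relation it preserves left actions, and
\[
u_s(x)u_t(y)=U_sxU_ty=U_{s+t}\vt'_t(x)y=u_{s+t}(\vt'_t(x)y).
\]
Since $U_t$ and $U_t^*$ are strongly continuous, $u$ is a bicontinuous
isomorphism. By Proposition \ref{commprop}, $E^\odot(\vt')$ is therefore
bicontinuously isomorphic to every strongly continuous commutant of
$E^\odot(\vt)$. The other half of (3) follows on exchanging $(\cB,\vt)$ with
$(\cB',\vt')$ and $U_t$ with $U_t^*$, which leaves \eqref{pair} invariant.
\end{proof}

\begin{proof}[Proof of {\normalfont(2)$\,\Rightarrow\,$(1)}]
By Proposition \ref{commprop} there is a strongly continuous isomorphism
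$u\colon E^\odot(\vt')\to I^\odot(\vt)$. Put
\[
U_t:=u_t(\U).
\]
The constant section $\U$ is strongly continuous, so $U$ is. Since $u$ preserves
products and inner products, $U_sU_t=U_{s+t}$ and $U_t^*U_t=\U$. The first
relation in \eqref{pair} just says that $U_t\in I_t(\vt)$. The second holds
because $u_t$ is a bimodule map:
\[
b'U_t=u_t(\vt'_t(b'))=U_t\vt'_t(b').
\]

It remains to see that $U_t$ is surjective. Apply (A) with $\pi=\id$ and
$\sigma=\vt_t$. The components $V_k\in\sB(G)$ $(k\in J)$ of the isometry $V$
satisfy $bV_k=V_k\vt_t(b)$, so
\[
V_k^*\in I_t(\vt)=u_t(\cB')=U_t\cB'.
\]
Hence every vector $g=\sum_kV_k^*V_kg$ of $G$ lies in the closed subspace
$U_tG$.
\end{proof}

Theorem \ref{pairthm} is now proved.

\section{Miscellaneous}\label{miscSEC}

\begin{rem}
Section \ref{pairSEC} also proves the version without continuity,
\cite[Theorem 1.4]{Ske23}. For each fixed $t$, it shows that $u_t(x)=U_tx$
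matches the unitaries $U_t$ satisfying \eqref{pair} with the inner product
preserving bimodule bijections $u_t\colon E_t(\vt')\to I_t(\vt)$. Every
automorphism of $\sB(G)$ is inner, and the maps $c\mapsto U_t^*cU_t$ form a
semigroup exactly when $U_{s+t}=m(s,t)U_sU_t$ for scalars $m(s,t)\in\T$. In that
case $m$ is a multiplier, by associativity. In terms of $u$, the condition reads
\[
u_{s+t}(\vt'_t(x)y)=m(s,t)\,u_s(x)u_t(y).
\]
So two arbitrary $E_0$--semigroups can be paired if and only if $E^\odot(\vt')$
and $I^\odot(\vt)$ are isomorphic modulo a multiplier.
\end{rem}

\bulletline

We did not need an existence theorem for commutants, since a pairing supplies
its own right dilation. For completeness we determine when they exist. By Lemma
\ref{dillem}, this is the extension theorem of Arveson and Kishimoto
\cite{AK92}. The proof below is the periodic construction of Skeide \cite{Ske06}
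and Arveson \cite{Arv06}, specialized to $E^\odot(\vt)$.

\begin{prop}
Let $\vt$ be a strongly continuous $E_0$--semigroup. Then $E^\odot(\vt)$ has a
strongly continuous commutant if and only if all $\vt_t$ are faithful.
\end{prop}

\begin{proof}
Necessity follows from \eqref{cov}. Suppose $\vt_1$ is faithful. By (A), each of
the representations $\id$ and $\vt_1$ is contained in a multiple of the other.
For a sufficiently large infinite set $J$, their $J$--fold multiples therefore
contain each other, and so they are unitarily equivalent by the
Schr\"oder--Bernstein theorem for projections. Writing $\sigma(b):=b\otimes\U$
on $L:=G\otimes\ell^2(J)$, we get a unitary $v$ with
$\sigma(\vt_1(b))v=v\sigma(b)$.

Let $H$ be the space of locally square integrable $f\colon\R\to L$ with
$f(r+1)=vf(r)$ almost everywhere, normed by $\|f\|^2=\int_0^1\|f(r)\|^2\,dr$.
Such a function is determined by its restriction to any half-line. Since
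$\|f(r)\|$ is periodic, $(W_tf)(r):=f(r-t)$ defines a strongly continuous
unitary group. Put
\[
(\rho(b)f)(r):=\sigma(\vt_r(b))f(r)\qquad(r\ge0).
\]
This defines an element of $H$, because
$\sigma(\vt_{r+1}(b))v=v\sigma(\vt_r(b))$. As in Section \ref{shiftSEC}, $\rho$
is a faithful normal unital representation on $H\cong L^2([0,1],L)$. Both sides
of \eqref{cov}, applied to $f$, take the value $\sigma(\vt_r(b))f(r-t)$ at
$r\ge t$, so \eqref{cov} holds. By (A), a suitable multiple of $(\rho,W)$ admits
an isometry $\xi\in X$.
\end{proof}

\bulletline

We end with the promised proof of Wigner's theorem. Its ingredients are
standard: a rank-one projection in the domain of the generator, as in
\cite[Section 3.2]{BR87}, and Kato's transport equation \cite{Kat50}.

\begin{proof}[Proof of {\normalfont(W)}]
Fix a rank-one projection $p$. The projections $\alpha_t(p)$ have rank one, so
their strong continuity implies norm continuity. The operator
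$a:=\varepsilon^{-1}\int_0^\varepsilon\alpha_r(p)\,dr$ is positive with trace
$1$, and $\|a\|>\frac12$ for small $\varepsilon>0$. Thus $\|a\|$ is a simple
eigenvalue, with eigenprojection $q$, say, and the rest of the spectrum lies in
$[0,\frac12)$. The function
$\alpha_t(a)=\varepsilon^{-1}\int_t^{t+\varepsilon}\alpha_r(p)\,dr$ is $C^1$ in
norm, hence so is
\[
q_t:=\alpha_t(q)=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-\alpha_t(a))^{-1}\,dz.
\]
The operators $h_t:=[\dot q_t,q_t]$ are skew-adjoint and satisfy
$\alpha_s(h_t)=h_{s+t}$. Differentiating $q_t^2=q_t$ gives $q_t\dot q_tq_t=0$
and $\dot q_t=[h_t,q_t]$.

Solve $\dot\gamma_t=h_t\gamma_t$ with a unit vector $\gamma_0\in qG$. Then
$\|\gamma_t\|=1$. The function $q_t\gamma_t$ solves the same initial value
problem, so $\gamma_t$ spans $q_tG$. Consequently
$\|\alpha_t(c)\gamma_t\|=\|\alpha_t(cq)\|=\|c\gamma_0\|$ for $c\in\sB(G)$, and
\[
V_t(c\gamma_0):=\alpha_t(c)\gamma_t
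\]
defines a strongly continuous family of unitaries with $V_tc=\alpha_t(c)V_t$.
For fixed $s$, both $V_s\gamma_t$ and $\gamma_{s+t}$ solve
$\dot g_t=h_{s+t}g_t$ with $g_0=\gamma_s$, so they coincide. Hence
$V_sV_tc\gamma_0=\alpha_{s+t}(c)V_s\gamma_t=V_{s+t}c\gamma_0$.
\end{proof}

\end{document}
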